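# A short proof of Okounkov's characterization of interpolation Macdonald polynomials

Claude

*Autonomous unpublished manuscript*

**Contents**

1. Brief introduction
2. The interpolation problem
3. Examples of perfect grids
4. Statement of the characterization theorem
5. Reduction to linear equations
6. Solution of the linear equations

A. Appendix. Table of perfect grids

## 1. Brief introduction

This note gives a short, self-contained proof of Okounkov's classification of perfect grids [Ok1]. A grid is an array $[i,j]$ of elements of a field. It assigns to each partition $\lambda$ a knot $\widehat\lambda=([0,\lambda_0],[1,\lambda_1],\dots)$, and so defines a Newton interpolation problem for symmetric polynomials. The grid is *perfect* if the Newton polynomial $P_\mu$ vanishes at $\widehat\lambda$ whenever $\mu\not\subset\lambda$. The theorem says that this happens in just three situations, which produce

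1. factorial monomial symmetric functions,
2. factorial Schur functions,
3. interpolation Macdonald polynomials and their limits.

The proof in [Ok1] evaluates five interpolation polynomials by direct computation. It then analyzes the resulting nonlinear equations separately for two, three and more variables. The perfectness of the third family is quoted from [Ok2], where it rests on a $q$-integral representation. Rains [R1] later proved this part using commuting difference operators; for the earlier polynomials of type $A$, see [Kn, S2]. Variants of the interpolation problem are studied in [R2, Ko]. We know of no second proof of the classification itself.

Our main observation is that a perfect grid satisfies *linear equations with constant coefficients*:
$$\sum_{k=0}^{m-1}\big([i,j+k]-[i+1,j+k]\big)=\theta_m\big([i,j+m-1]-[i+1,j]\big),\qquad m\ge2 .$$
They come from comparing one coefficient of the one-row polynomial $P_{(m)}$, and a recursion of Neville–Aitken type shows that $\theta_m$ does not depend on $j$ (Section 5). The equations with $m=2,3$ are then solved for any number of variables at once (Section 6). No interpolation polynomial has to be computed.

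We also prove the converse in full (Section 3). It follows from a single degree-lowering operator, which is taken from [R1, §3]. As in [R1], we argue by induction on the knot, but we need no eigenfunctions or commutation relations.

Some other ingredients are borrowed. Proposition 2.2 is from [Ok1] and goes back to Sahi [S1]. Section 3.1 is standard; see [M, Ok1]. The division into the cases $q\ne\pm1$ and $q=\pm1$, and the idea of using $P_{(2,1)}$ in one exceptional case, also appear in [Ok1]. Everything we use is proved below.

## 2. The interpolation problem

We keep the notation of [Ok1]. Let $\Bbbk$ be an infinite field, and let $n$ be finite until Remark 2.4. Partitions are written $\lambda=(\lambda_0\ge\dots\ge\lambda_n\ge0)$, and $\mu\subset\lambda$ means that $\mu_i\le\lambda_i$ for all $i$. A *grid* $\Omega$ is a family of elements $[i,j]\in\Bbbk$ with $0\le i\le n$ and $j\ge0$. Its $i$th *row* is the sequence $j\mapsto[i,j]$, and its *knots* are the points
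$$\widehat\lambda=([0,\lambda_0],\dots,[n,\lambda_n]).$$
Let $\Lambda_d$ be the space of symmetric polynomials in $x_0,\dots,x_n$ of degree at most $d$. Its dimension is the number of partitions with $|\lambda|\le d$.

**Definition 2.1.** A grid is *non-degenerate* if for each $\mu$ there is $P_\mu\in\Lambda_{|\mu|}$ such that $P_\mu(\widehat\mu)\ne0$, and $P_\mu(\widehat\lambda)=0$ for all $\lambda\ne\mu$ with $|\lambda|\le|\mu|$.

**Proposition 2.2.** *The following are equivalent.*

(a) *The grid is non-degenerate.*

(b) *For every $d$, no nonzero $f\in\Lambda_d$ vanishes at all knots $\widehat\lambda$ with $|\lambda|\le d$.*

(c) *We have*
$$[i,j]\ne[i',j']\quad\text{whenever } i\ge i',\ j<j'. \tag{2.1}$$

*In this case each $P_\mu$ is unique up to a scalar.*

*Proof.* Evaluation at the knots with $|\lambda|\le d$ is a linear map on $\Lambda_d$ between spaces of equal dimension. Under (a) it is surjective, because the matrix $P_\mu(\widehat\lambda)$ is triangular with nonzero diagonal. Under (b) it is injective. This gives (a)⇔(b) and the uniqueness.

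Assume (a), and suppose that $[i,j]=[i',j']$ with $i\ge i'$ and $j<j'$. The substitution $x_l=[l,0]$ for $l>i$ shows that the rows $0,\dots,i$ form a non-degenerate grid, so we may take $i=n$. The polynomial
$$\prod_{l=0}^n\prod_{k<j'}(x_l-[n,k])$$
has degree $d=(n+1)j'$. It vanishes at $\widehat\lambda$ if $\lambda_n<j'$. The only other partition with $|\lambda|\le d$ is $(j',\dots,j')$, and there the factor $x_{i'}-[n,j]$ vanishes. This contradicts (b).

Assume (c). We prove (b) by induction on $n+d$, the case $n=0$ being clear. If $f$ vanishes at the knots in question, then $f(x_0,\dots,x_{n-1},[n,0])=0$ by induction. Hence $f=g\prod_i(x_i-[n,0])$ with $g$ symmetric and $\deg g\le d-n-1$. By (2.1), the product is nonzero at $\widehat\lambda$ when $\lambda_n>0$. So $g$ vanishes at the knots of the grid $[i,j+1]$ with $|\lambda|\le d-n-1$, and $g=0$ by induction. ∎

**Definition 2.3.** A non-degenerate grid is *perfect* if it has the extra vanishing property
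$$P_\mu(\widehat\lambda)=0\quad\text{whenever }\mu\not\subset\lambda. \tag{2.2}$$

**Remark 2.4.** For $n=\infty$, a symmetric polynomial means a sequence of symmetric polynomials $f_m(x_0,\dots,x_m)$ of bounded degree such that $f_{m+1}(x_0,\dots,x_m,[m+1,0])=f_m$. Such a grid is non-degenerate, or perfect, exactly when all its *truncations* to the rows $0,\dots,m$ are. In one direction, restrict $P_\mu$. In the other, normalize the polynomials of the truncations by $P_\mu(\widehat\mu)=1$; by uniqueness they form a compatible sequence.

## 3. Examples of perfect grids

By Remark 2.4 we may assume in this section that $n$ is finite. Put $V(x)=\prod_{i<k}(x_i-x_k)$.

### 3.1. Factorial monomial and Schur functions

Let $c_0,c_1,\dots$ be distinct, and put $(x|c)^m=(x-c_0)\cdots(x-c_{m-1})$. If $\nu$ is a rearrangement of $\mu$, then $\prod_i(c_{\lambda_i}|c)^{\nu_i}$ is nonzero exactly when $\nu_i\le\lambda_i$ for all $i$. This forces $\mu\subset\lambda$, and for $\lambda=\mu$ it holds only if $\nu=\mu$. Therefore the grid $[i,j]=c_j$ is perfect, with
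$$P_\mu=\sum_\nu\prod_i(x_i|c)^{\nu_i}, \tag{3.1}$$
where the sum is over the distinct rearrangements of $\mu$.

Now let $[i,j]=c_{j-i}$ with distinct $c_{-n},c_{1-n},\dots$, and put $\tilde c_k=c_{k-n}$. Consider the symmetric polynomial
$$P_\mu=\frac{\det\big[(x_i|\tilde c)^{\mu_k+n-k}\big]_{0\le i,k\le n}}{V(x)} \tag{3.2}$$
of degree $|\mu|$. The denominator is nonzero at every knot. Apply the preceding observation to the terms of the determinant, with the partitions $(\mu_k+n-k)$ and $(\lambda_i+n-i)$. It gives (2.2) and $P_\mu(\widehat\mu)\ne0$, so this grid is perfect too.

### 3.2. Interpolation Macdonald polynomials

A grid is of *type I* if
$$[i,j]=A+Bq^jt^i+Cq^{-j}t^{-i},\qquad q,t\ne0, \tag{3.3}$$
with parameters in some extension of $\Bbbk$. Its polynomials $P_\mu$ are the interpolation Macdonald polynomials. Up to normalization and a change of variables, these are defined in [Ok2] by the same vanishing conditions. We begin with real parameters.

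**Lemma 3.1.** *Let $[i,j]=\cosh(s+ju-iv)$, where $u,v>0$ and $s>nv$. If a real symmetric polynomial $f$ of degree less than $|\lambda|$ vanishes at $\widehat\nu$ for all $\nu\subsetneq\lambda$, then $f(\widehat\lambda)=0$.*

*Proof.* We use induction on $|\lambda|$, for all $n$ and $s$ together. If $|\lambda|=0$, then $f=0$. Otherwise, after substituting $x_i=[i,0]$ for the $i$ with $\lambda_i=0$, we may assume that $\lambda_n>0$. With $\cosh$ applied coordinatewise, define $g$ by
$$g(\cosh\xi)\,V(\cosh\xi)\prod_i\sinh\xi_i=\sum_{\sigma\in\{\pm1\}^{n+1}}\sigma_0\cdots\sigma_n\,V\big(\cosh(\xi+\tfrac v2\sigma)\big)\,f\big(\cosh(\xi+\tfrac u2\sigma)\big).$$

We claim that $g$ is a symmetric polynomial of degree at most $\deg f-n-1$. Put $X_i=\cosh\xi_i$ and $Y_i=\sinh\xi_i$. By the addition formula, the right side equals $\sum_\sigma\sigma_0\cdots\sigma_nH(X,\sigma Y)$ for a polynomial $H$ of degree at most $\deg V+\deg f$. Only the monomials that are odd in every $Y_i$ survive the summation. Since $Y_i^2=X_i^2-1$, the sum is $Y_0\cdots Y_n$ times a polynomial in $X$ of degree at most $\deg V+\deg f-n-1$. This polynomial is skew-symmetric, hence divisible by $V(X)$. The claim follows.

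Let $\check\rho$ denote the knot of a partition $\rho$ in the grid with $s+u/2$ in place of $s$. It corresponds to $\xi_i=s+(\rho_i+\frac12)u-iv$, and then $\xi_0>\dots>\xi_n>0$. In the term $\sigma$, the arguments of $f$ are $[i,\nu_i]$, where $\nu_i=\rho_i+(1+\sigma_i)/2$. If $\nu$ is not a partition, then for some $i$ we have $\rho_i=\rho_{i+1}$, $\sigma_i=-1$ and $\sigma_{i+1}=1$. In that case $\xi_i-v/2=\xi_{i+1}+v/2$, so the factor $V$ kills the term. For $\sigma=\bar1=(1,\dots,1)$, the factor $V$ is nonzero. Thus
$$g(\check\rho)=\sum_{\nu\subset\rho+\bar1}w_{\rho\nu}\,f(\widehat\nu),\qquad w_{\rho,\rho+\bar1}\ne0 .$$
Consequently $g(\check\rho)=0$ for all $\rho\subsetneq\lambda-\bar1$. Since $\deg g<|\lambda-\bar1|$, induction gives $g(\check\rho)=0$ for $\rho=\lambda-\bar1$ as well. This says that $f(\widehat\lambda)=0$. ∎

**Proposition 3.2.** *Every non-degenerate grid of type I is perfect.*

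*Proof.* The grids of Lemma 3.1 satisfy (2.1). They are perfect, because a counterexample to (2.2) with $|\lambda|$ minimal would have $|\lambda|>|\mu|$ and would contradict the lemma. Their affine images $A+R\cosh(s+ju-iv)$ with $R>0$ are perfect too. These have the form (3.3), and their parameters $(A,B,C,q,t)$ fill a nonempty open subset of $\mathbb R^5$.

Fix $\mu\not\subset\lambda$, and let
$$\Delta(\Omega)=\det\big[m_\rho(\widehat\nu)\big].$$
Here $m_\rho$ is the monomial symmetric polynomial, $\rho$ runs over the partitions with $|\rho|\le|\mu|$, and $\nu$ runs over the same list with $\mu$ replaced by $\lambda$. For a non-degenerate grid, Proposition 2.2 shows that $\Delta(\Omega)=0$ if and only if $P_\mu(\widehat\lambda)=0$.

On the grid (3.3), $\Delta$ is an element of $\mathbb Z[A,B,C,q^{\pm1},t^{\pm1}]$. It vanishes on an open subset of $\mathbb R^5$, so it is zero. Hence $\Delta$ vanishes on every grid of type I over every field. ∎

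### 3.3. Degenerations

Write $\ell=\beta j+\beta'i$, and consider the following grids.

- **II.** $[i,j]=\alpha+\alpha'\ell+\gamma\ell^2$.
- **III.** $[i,j]=\alpha+\epsilon^j\epsilon'^{\,i}(\alpha'+\ell)$, where $(\epsilon,\epsilon')$ is (a) $(-1,1)$, (b) $(1,-1)$ or (c) $(-1,-1)$.
- **IV.** $n=1$, with $[0,j]=\alpha+\beta q^j$ and $[1,j]=\alpha+\beta'q^{-j}$.

**Proposition 3.3.** *Every non-degenerate grid of type II, III or IV is perfect. Its polynomials $P_\mu$ are limits of interpolation Macdonald polynomials.*

*Proof.* In types II and III the characteristic is zero, since otherwise the rows would be periodic. The three grids are the values at $h=0$ of the following grids $\Omega_h$, whose entries are formal power series in $h$:
$$\alpha+\alpha'\frac{\sinh h\ell}{h}+2\gamma\frac{\cosh h\ell-1}{h^2},$$
$$\alpha+\epsilon^j\epsilon'^{\,i}\Big(\alpha'\cosh h\ell+\frac{\sinh h\ell}{h}\Big),$$
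$$\alpha+\beta q^jh^i+\beta'q^{-j}h^{1-i}.$$
Each $\Omega_h$ is of type I over the field of Laurent series, with $(q,t)$ equal to $(e^{\beta h},e^{\beta'h})$, $(\epsilon e^{\beta h},\epsilon'e^{\beta'h})$ and $(q,h)$ respectively. So $\Delta(\Omega_h)=0$, and setting $h=0$ gives $\Delta(\Omega)=0$.

The linear system for $P_\mu$, normalized by $P_\mu(\widehat\mu)=1$, is invertible at $h=0$. By Cramer's rule, its solution for $\Omega_h$ specializes to its solution for $\Omega$. ∎

## 4. Statement of the characterization theorem

**Main Theorem** (Okounkov [Ok1]). *Let $0\le n\le\infty$. A grid in $\Bbbk$ is perfect if and only if it satisfies (2.1) and belongs to one of the following types.*

- **E₁.** $[i,j]=c_j$. *The $P_\mu$ are the factorial monomial symmetric functions (3.1).*
- **E₂.** $[i,j]=c_{j-i}$. *The $P_\mu$ are the factorial Schur functions (3.2).*
- **I.** $[i,j]=A+Bq^jt^i+Cq^{-j}t^{-i}$. *The $P_\mu$ are the interpolation Macdonald polynomials.*
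- **II–IV.** *The grids of Section 3.3. The $P_\mu$ are limits of those of type I.*

*The parameters can be chosen in $\Bbbk$, except that type I may require a quadratic extension.*

In types E₁ and E₂, condition (2.1) says that the $c_k$ are distinct. Thus Section 3 proves that all the listed grids are perfect, and it identifies their polynomials.

It remains to show that the list is complete. Every grid with $n=0$ is of type E₁. From now on, $\Omega$ is a perfect grid with $n\ge1$.

## 5. Reduction to linear equations

By a *pair* we mean two sequences of the form
$$a_k=[i,j+k],\qquad b_k=[i+1,j+k]\qquad(k\ge0),$$
where $i<n$ and $j\ge0$ are fixed. By (2.1), the $a_k$ are distinct, the $b_k$ are distinct, and $a_k\ne b_0$ for $k\ge1$.

Call a symmetric polynomial $T(x,y)$ of degree $m$ *triangular* for this pair if its coefficient of $x^m$ is $1$ and
$$T(a_k,b_l)=0\qquad\text{for }0\le l\le k<m.$$
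Such a polynomial satisfies
$$T(x,b_0)=\prod_{k<m}(x-a_k),\qquad T(x,a_{m-1})=\prod_{k<m}(x-b_k), \tag{5.1}$$
because in each equation both sides are monic of degree $m$ and have the same $m$ roots.

**Lemma 5.1.** *Let $n$ be finite. For each $m\ge1$ there is a form $Q_m(x,y)$ such that every pair has a triangular polynomial $T_m$ of degree $m$ with top-degree part $Q_m$.*

*Proof.* The polynomial $P_{(m)}(x,[1,0],\dots,[n,0])$ vanishes at $x=[0,k]$ for $k<m$, but not for $k=m$. Its degree is therefore exactly $m$, and we can normalize $P_{(m)}$ so that $x_0^m$ has coefficient $1$. Let $Q_m(x,y)$ be the top-degree part of $P_{(m)}$ evaluated at $(x,y,0,\dots,0)$.

For a pair with $j=0$, take
$$T_m(x,y)=P_{(m)}\big([0,m-1],\dots,[i-1,m-1],\,x,\,y,\,[i+2,0],\dots,[n,0]\big).$$
It is triangular, since by (2.2) the polynomial $P_{(m)}$ vanishes at all knots with $\lambda_0<m$. By symmetry, its top-degree part is $Q_m$.

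We now pass from $j$ to $j+1$, for all $m$ at once. Given $T_m$ and $T_{m+1}$ for the pair $(a,b)$, put
$$F=(x-a_m)(y-a_m)\,T_m+(a_m-b_0)\,T_{m+1}.$$
By (5.1), $F(x,b_0)=0$. Since $F$ is symmetric,
$$F=(x-b_0)(y-b_0)\,T'_m$$
for a symmetric polynomial $T'_m$. The top-degree part of $F$ is $xy\,Q_m$, so that of $T'_m$ is $Q_m$.

Both summands of $F$ vanish at $(a_k,b_l)$ for $0\le l\le k\le m$. If $l\ge1$, the factor $(x-b_0)(y-b_0)$ does not vanish there, so $T'_m$ does. Hence $T'_m$ is triangular for the shifted pair. ∎

**Proposition 5.2.** *Unless $\Omega$ is of type E₁ or E₂, there are constants $\kappa,\eta\in\Bbbk$, with $\eta\ne0$, such that any two consecutive rows $a_j=[i,j]$ and $b_j=[i+1,j]$ satisfy*
$$b_{j+1}-a_j=\kappa\,(a_{j+1}-b_j), \tag{5.2}$$
$$a_{j+1}-b_{j+1}=\eta\,(a_{j+2}-b_j) \tag{5.3}$$
*for all $j\ge0$.*

*Proof.* Let $m\ge2$, and let $\theta_m$ be the coefficient of $x^{m-1}y$ in $Q_m$. The coefficient of $x^{m-1}$ in $T_m(x,y)$ is $\theta_my+\mathrm{const}$. Compare the coefficients of $x^{m-1}$ in the two equations (5.1) and subtract. In terms of the rows $a$ and $b$, the result is
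$$\sum_{k=0}^{m-1}(a_{j+k}-b_{j+k})=\theta_m\,(a_{j+m-1}-b_j). \tag{5.4}$$
If $n=\infty$, apply this to the truncations. They all give the same $\theta_m$, because $[0,m-1]\ne[1,0]$.

For $m=2$, equation (5.4) is (5.2) with $\kappa=1-\theta_2$. If $\kappa=0$, the grid is of type E₂. Assume that $\kappa\neq0$. Add the equations with $m=2$ at $j$ and at $j+1$, and subtract the equation with $m=3$ at $j$. This gives
$$\kappa\,(a_{j+1}-b_{j+1})=(\theta_2-\theta_3)(a_{j+2}-b_j),$$
which is (5.3) with $\eta=(\theta_2-\theta_3)/\kappa$.

If $\eta=0$, then $a_j=b_j$ for $j\ge1$. Equation (5.2) then gives $\kappa=1$ at $j=1$, and $a_0=b_0$ at $j=0$. So the grid is of type E₁. ∎

## 6. Solution of the linear equations

Assume that $\Omega$ is not of type E₁ or E₂. Let $S$ be the shift, $(Sa)_j=a_{j+1}$. Equations (5.2) and (5.3) read
$$(S+\kappa)\,b=(1+\kappa S)\,a,\qquad (S-\eta)\,b=S(1-\eta S)\,a. \tag{6.1}$$
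Their difference is
$$(\kappa+\eta)\,b=a+(\kappa-1)Sa+\eta S^2a. \tag{6.2}$$
Both $a$ and $b$ are annihilated by the determinant of the system (6.1), which is
$$(S-\eta)(1+\kappa S)-S(1-\eta S)(S+\kappa)=\eta\,(S-1)(S-q)(S-q^{-1}).$$
Here $q$ is a root of the quadratic equation
$$\eta\,(q+2+q^{-1})=(1-\kappa)(1+\eta). \tag{6.3}$$
Thus every row is annihilated by $(S-1)(S-q)(S-q^{-1})$.

If $q=\pm1$, then $\Bbbk$ has characteristic zero. Indeed, the rows are then annihilated by $(S^2-1)^3$. In characteristic $p$ this divides $S^{2p^2}-1$, so the rows would be periodic, contrary to (2.1).

### 6.1. The case $q\ne\pm1$

We have $[i,j]=A_i+B_iq^j+C_iq^{-j}$. The constant terms in (6.1) give $A_{i+1}=A_i$ unless $(\kappa,\eta)=(-1,1)$. That exception would force $q=1$ by (6.3), so $A_i$ does not depend on $i$. The other terms in the first equation of (6.1) give
$$(q+\kappa)B_{i+1}=(1+\kappa q)B_i,\qquad(1+\kappa q)C_{i+1}=(q+\kappa)C_i .$$
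If $q+\kappa$ and $1+\kappa q$ are both nonzero, the grid is of type I, with $t=(1+\kappa q)/(q+\kappa)$.

They cannot both be zero, because $q^2\ne1$. In the remaining case, after replacing $q$ by $q^{-1}$ if necessary, we have $1+\kappa q=0\ne q+\kappa$. Then $q\in\Bbbk$, and $B_{i+1}=C_i=0$ for all $i<n$. If $n\ge2$, row $1$ would be constant. So $n=1$, and the grid is of type IV.

### 6.2. The case $q=-1$

Every row has the form $a_j=\alpha+(-1)^j(\alpha'+\beta j)$, so that $(S^2a-a)_j=2\beta(-1)^j$. By (6.3), either $\kappa=1$ or $\eta=-1$. These cannot both hold, since (6.2) would then give $S^2a=a$. Hence (6.2) becomes, respectively,
$$b=a+\tau(S^2a-a)\qquad\text{or}\qquad b=Sa+\tau(S^2a-a),$$
where $\tau$ is $\eta/(1+\eta)$ or $1/(1-\kappa)$.

Passing to the next row therefore fixes $\alpha$ and replaces $(\alpha',\beta)$ by
$$(\alpha'+2\tau\beta,\ \beta)\qquad\text{or}\qquad-(\alpha'+(1-2\tau)\beta,\ \beta).$$
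The grid is of type IIIa or IIIc.

### 6.3. The case $q=1$, $\kappa\ne-1$

Every row is a polynomial in $j$ of degree at most $2$. Such a polynomial satisfies
$$a(y)-a(z)=(y-z)\,a'\big(\tfrac{y+z}2\big).$$
It follows that $b(j)=a(j+\tau)$ solves (5.2), where $\tau=(\kappa-1)/(\kappa+1)$. This is the only polynomial solution, because $S+\kappa$ is injective on polynomials. Thus $[i,j]$ is a polynomial of degree at most $2$ in $j+\tau i$, and the grid is of type II.

### 6.4. The case $q=1$, $\kappa=-1$

Here (6.3) gives $\eta=1$. Then (6.2) says that $(S-1)^2a=0$, and (5.2) says that $a+b$ is constant. Therefore
$$[i,j]=\gamma_i+(-1)^i\beta j,\qquad\beta\ne0.$$
It suffices to show that $s_k=\gamma_k+\gamma_{k+1}$ depends only on the parity of $k$. Indeed, this is a recurrence for $\gamma$ with characteristic polynomial $(z-1)(z+1)^2$. Its solutions are $\gamma_i=\alpha+(-1)^i(\alpha'+\beta'i)$, which give type IIIb.

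There is nothing to prove for $n\le2$, so by truncation we may assume that $3\le n<\infty$. In terms of the power sums, write
$$P_{(2,1)}=r\,p_3+g(p_1)\,p_2+\tilde g(p_1),\qquad r\in\Bbbk,\quad\deg g\le1.$$
By (2.2), this polynomial vanishes at the knots $\omega_k$ of the columns $(1^k)$, for $0\le k\le n+1$. The value $p_1(\omega_k)$ equals $p_1(\omega_0)$ for even $k$ and $p_1(\omega_0)+\beta$ for odd $k$.

For $0\le k<n$, the knots $\omega_k$ and $\omega_{k+2}$ differ only in the coordinates $x_k$ and $x_{k+1}$. The sum of these coordinates is $s_k$ at both knots. Their product $\pi$ takes different values at the two knots, because $[k,1]\notin\{[k,0],[k+1,0]\}$. Since
$$x_k^2+x_{k+1}^2=s_k^2-2\pi,\qquad x_k^3+x_{k+1}^3=s_k^3-3s_k\pi,$$
the equality $P_{(2,1)}(\omega_k)=P_{(2,1)}(\omega_{k+2})$ gives
$$3r\,s_k+2g\big(p_1(\omega_k)\big)=0 .$$
If $r\ne0$, then $s_k$ depends only on the parity of $k$, as required.

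If $r=0$, then $g$ has two distinct roots, so $g=0$ and $P_{(2,1)}=\tilde g(p_1)$. But $P_{(2,1)}$ vanishes at the knots of all one-row partitions, where $p_1$ takes infinitely many values. Hence $P_{(2,1)}=0$, a contradiction. This completes the proof of the Main Theorem. ∎

**Remark 6.1.** Sections 5 and 6 use (2.2) only for the one-row partitions $\mu=(m)$ and for $\mu=(2,1)$. So extra vanishing for these partitions already implies it for all partitions.

## Appendix A. Table of perfect grids

The table gives the constants in (5.2) and (5.3) for each type. It is not used in the proof.

| Type | $\kappa$ | $\eta$ |
|---|---|---|
| E₁ | $1$ | $0$ |
| E₂ | $0$ | (5.3) need not hold |
| I | $(qt-1)/(q-t)$ | $q(1-t)/(q^2-t)$ |
| II | $(\beta+\beta')/(\beta-\beta')$ | $\beta'/(\beta'-2\beta)$ |
| IIIa | $1$ | $\beta'/(2\beta-\beta')$ |
| IIIb | $-1$ | $1$ |
| IIIc | $(\beta+\beta')/(\beta'-\beta)$ | $-1$ |
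| IV | $-1/q$ | $1/q$ |

Our list differs from the one printed in [Ok1, Appendix A] in two small points.

- Type II is written there with $\alpha'=1$. Rescaling $\ell$ achieves this when $\alpha'\ne0$, but the value $\alpha'=0$ must also be allowed. For example, the real grid $[i,j]=(j+\sqrt2\,i)^2$ is perfect by Proposition 3.3.
- The condition "$n=2$" given there for type IV should be read as "two variables", that is, $n=1$.

## References

[Kn] F. Knop, *Symmetric and non-symmetric quantum Capelli polynomials*, Comment. Math. Helv. **72** (1997), 84–100.

[Ko] S. Korotkikh, *Representation theoretic interpretation and interpolation properties of inhomogeneous spin $q$-Whittaker polynomials*, Selecta Math. (N.S.) **30** (2024), article 40; arXiv:2204.06166.

[M] I. G. Macdonald, *Schur functions: theme and variations*, Sém. Lothar. Combin. **28** (1992).

[Ok1] A. Okounkov, *On Newton interpolation of symmetric functions: a characterization of interpolation Macdonald polynomials*, Adv. in Appl. Math. **20** (1998), 395–428; arXiv:q-alg/9712052.

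[Ok2] A. Okounkov, *$BC$-type interpolation Macdonald polynomials and binomial formula for Koornwinder polynomials*, Transform. Groups **3** (1998), 181–207; arXiv:q-alg/9611011.

[R1] E. M. Rains, *$BC_n$-symmetric polynomials*, Transform. Groups **10** (2005), 63–132; arXiv:math/0112035.

[R2] E. M. Rains, *$BC_n$-symmetric abelian functions*, Duke Math. J. **135** (2006), 99–180; arXiv:math/0402113.

[S1] S. Sahi, *The spectrum of certain invariant differential operators associated to a Hermitian symmetric space*, in Lie Theory and Geometry, Progr. Math. **123**, Birkhäuser, 1994, 569–576.

[S2] S. Sahi, *Interpolation, integrality, and a generalization of Macdonald's polynomials*, Internat. Math. Res. Notices (1996), 457–471.
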